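\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cx}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem*{re}{Remark}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\C}{\mathbb{C}}

\title{The second largest eigenvalue of Cayley graphs on symmetric groups defined by uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A weighted hypergraph on $\{1,\ldots,n\}$ defines a weighted Cayley graph on $S_n$, usually nonnormal, in which a step permutes the points of one hyperedge. Caputo conjectured that the second largest eigenvalue of this graph is always attained by the standard representation of $S_n$. When all hyperedges have size two, this is Aldous' spectral gap conjecture. We prove Caputo's conjecture for all $r$-uniform hypergraphs with $r$ at least an absolute constant, with arbitrary weights and any number of vertices. We also show that, apart from trivial cases, no other irreducible representation attains this eigenvalue. The same holds for linear hypergraphs with large hyperedges. Along the way we settle the two-particle case of the conjecture for all uniform and all linear hypergraphs, with no restriction on the sizes.
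\end{abstract}

\section{Introduction}

All graphs in this paper are finite and undirected, and their edges may carry positive weights. We write $[n]=\{1,\ldots,n\}$. For $A\subseteq[n]$, let $\Sym(A)$ be the group of permutations in $S_n$ fixing every point outside $A$.

The spectrum of a Cayley graph on $S_n$ is the union of contributions from the irreducible representations of $S_n$. Following \cite{LXZ1}, we say that a connected Cayley graph on $S_n$ has the \emph{Aldous property} if its second largest eigenvalue comes from the standard representation. Aldous conjectured that this is the case whenever the connection set consists of transpositions. Caputo, Liggett and Richthammer \cite{CLR} proved this with arbitrary weights.

For normal Cayley graphs the eigenvalues are given by characters, and the Aldous property has been studied in \cite{LXZ1,LZ,PP}. Much less is known in the nonnormal case. Li, Xia and Zhou \cite{LXZ} resolved a conjecture of Siemons and Zalesski \cite{SZ} on the cycles of a given length that move a prescribed set of points. They showed in particular that the Aldous property holds when the length is at most $n-2$. The supports of these cycles form a highly symmetric uniform hypergraph, and one would like a theorem that holds for every hypergraph. Such an extension of Aldous' conjecture was proposed by Caputo. It uses all permutations of each hyperedge. Cycles alone do not work, as we show in Proposition~\ref{pr:cycles}.

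A \emph{weighted hypergraph} $w$ on $[n]$ assigns a weight $w_A\ge0$ to each $A\subseteq[n]$ with $|A|\ge2$. The sets with $w_A>0$ are its \emph{hyperedges}. Put
\[
P_A=\frac1{|A|!}\sum_{\sigma\in\Sym(A)}\sigma,\qquad L=\sum_A w_A(1-P_A)\in\mathbb{R}S_n .
\]
Then $L$ is the Laplacian of the weighted Cayley graph $\Gamma_w$ on $S_n$ in which $\sigma\neq1$ has weight $\sum_{A:\,\sigma\in\Sym(A)}w_A/|A|!$. For a partition $\zeta\vdash n$, let $\gamma_\zeta$ be the smallest eigenvalue of $L$ on the Specht module $S^\zeta$, and set $\gamma=\gamma_{(n-1,1)}$. The second largest eigenvalue of $\Gamma_w$ is its degree minus $\min_{\zeta\ne(n)}\gamma_\zeta$.

\begin{cx}[Caputo; see \cite{AKP,C}]\label{cx:caputo}
For every weighted hypergraph on $[n]$ and every partition $\zeta\neq(n)$ of $n$, we have $\gamma_\zeta\ge\gamma$.
\end{cx}

The conjecture is known for graphs \cite{CLR} and when $w_A$ depends only on $|A|$ \cite{BC}. Alon, Kozma and Puder \cite{AKP} proved it in three further cases: when every hyperedge consists of a fixed set and at most two other points, when every hyperedge has size at least $n-1$, and for certain tree-like hypergraphs. Levhari and Puder \cite{LP} showed that each verified case carries over to the wreath products $G\wr S_n$. These results do not cover arbitrary weights on the $r$-subsets of $[n]$ for any $3\le r\le n-2$.

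We call $w$ \emph{locally uniform} if any two hyperedges with at least two common vertices have the same size. Uniform hypergraphs have this property. So do linear hypergraphs, in which two hyperedges share at most one vertex. Our main result is the following.

\begin{thm}\label{thm:main}
There is an absolute constant $r_0$ such that Conjecture~\ref{cx:caputo} holds for every locally uniform weighted hypergraph whose hyperedges have size at least $r_0$. In particular, it holds for every weighted $r$-uniform hypergraph with $r\ge r_0$. If in addition the hypergraph is connected and $[n]$ is not a hyperedge, then the second largest eigenvalue of $\Gamma_w$ is attained uniquely by the standard representation.
\end{thm}

For example, let $\mathcal F$ be a connected linear hypergraph with hyperedges of size at least $r_0$. Taking $w_A=|A|!$ shows that the simple Cayley graph with connection set $\bigcup_{A\in\mathcal F}\Sym(A)\setminus\{1\}$ has the Aldous property.

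Our proof does not use induction on $n$ or the octopus inequality of \cite{CLR}. We sort the partitions by their \emph{level} $k=n-\zeta_1$.

The tight case is $\zeta=(n-2,2)$. Even for uniform hypergraphs, $\gamma_{(n-2,2)}/\gamma$ can be smaller than $r/(r-1)$, so there is no constant factor to spare. In Section~\ref{sec:two} we realize this module by matrices, fill in the missing diagonal entry of each column harmonically, and apply the one-particle Poincar\'e inequality to the columns. Local uniformity lets us distribute the cost of the filling over triples of points, where it is controlled by an inequality for a triangle of resistors. Harmonic extension is the device behind the network reduction in \cite{CLR}. Slicing along one coordinate, with extension by zero, is used for graphs by Alon \cite{A}.

For $k\ge3$, treated in Section~\ref{sec:three}, we view an eigenvector as a multilinear form and evaluate the eigenvalue equation at a point where the form is largest. That point supplies a test function for one particle. Our comparison of a translation invariant polynomial with a power of the variance is inspired by the hidden model approach of Caputo, Quattropani and Sau \cite{CQS} to exchange processes.

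Table~\ref{tab} lists what each case requires. Theorem~\ref{thm:main} follows by combining its rows. We do not prove Conjecture~\ref{cx:caputo} in full, and we have not computed $r_0$. The remaining cases are described at the end of the paper.

\begin{table}[ht]
\centering\renewcommand\arraystretch{1.4}
\begin{tabular}{|c|c|c|}\hline
\textbf{Partitions} & \textbf{Hypothesis giving $\gamma_\zeta\ge\gamma$} & \textbf{Reference}\\\hline
$(n-2,1^2)$ & none & Theorem~\ref{thm:two}\\\hline
$(n-2,2)$ & locally uniform & Theorem~\ref{thm:two}\\\hline
$3\le k<k_0$ & hyperedges of size at least $r_0$ & Theorem~\ref{thm:low}\\\hline
$k\ge k_0$ & hyperedges of size at least $3$ & Theorem~\ref{thm:high}\\\hline
\end{tabular}
\caption{Summary of the results. Here $k_0$ and $r_0$ are absolute constants.}\label{tab}
\end{table}

\section{Preliminaries}

Each $P_A$ acts as an orthogonal projection in a unitary representation, so $\gamma_\zeta\ge0$. The weight $w_{[n]}$ adds the same constant to every $\gamma_\zeta$ with $\zeta\ne(n)$. Also, $\gamma=0$ exactly when the hypergraph is disconnected. It is therefore enough to work under the following convention.

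\medskip
\noindent\emph{From now on $w$ is connected and $[n]$ is not a hyperedge. In particular, $\gamma>0$.}
\medskip

We write $a=|A|$ and $b=|B|$. Let $\xi=(\xi_x)_{x\in[n]}$ take values in a finite-dimensional Hilbert space. Let $\bar\xi_A$ be its mean on $A$, and put
\[
\Var_A(\xi)=\sum_{x\in A}|\xi_x-\bar\xi_A|^2=\frac1a\sum_{\{x,y\}\subseteq A}|\xi_x-\xi_y|^2 .
\]
The subscript is omitted when $A=[n]$. Since $P_A\xi$ is obtained by replacing the values on $A$ by their mean,
\begin{equation}\label{eq:split}
\Var(\xi)-\Var_A(\xi)=\Var(P_A\xi)=a|\bar\xi_A-\bar\xi|^2+\sum_{x\notin A}|\xi_x-\bar\xi|^2 .
\end{equation}
The module $S^{(n-1,1)}$ consists of the functions on $[n]$ with sum zero. Applying the definition of $\gamma$ to each coordinate of $\xi$ gives the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\gamma\Var(\xi)\le\sum_Aw_A\Var_A(\xi).
\end{equation}
For a scalar function with sum zero, equality holds only if $L\xi=\gamma\xi$.

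The next lemma is a consequence of Foster's identity \cite{F} for a triangle.

\begin{lem}\label{lem:triangle}
Let $u_1,u_2,u_3\ge0$, and let $d_1,d_2,d_3$ be real numbers with sum zero. With $\{i,j,l\}=\{1,2,3\}$ and $0/0=0$, we have
\[
\sum_{i}\frac{u_ju_l}{u_j+u_l}\,d_i^2\le\sum_iu_id_i^2 .
\]
\end{lem}

\begin{proof}
By continuity we may assume that all $u_i>0$. Let $E$ be the right hand side, $s_i=u_ju_l/(u_j+u_l)$ and $e=u_1u_2+u_1u_3+u_2u_3$. By Cauchy--Schwarz, $s_id_i^2=s_i(d_j+d_l)^2\le E-u_id_i^2$. Hence $s_id_i^2\le Es_i/(u_i+s_i)=Eu_ju_l/e$. Now sum over $i$.
\end{proof}

We use the classical realization of Specht modules by products of minors.

\begin{lem}\label{lem:model}
Let $\zeta=(\zeta_1,\ldots,\zeta_{m+1})\vdash n$ have level $k$, so that $m\le k$. Then $S^\zeta$ is isomorphic to a space of $n$-linear forms on $\C^{m+1}$, on which $S_n$ acts by permuting the arguments. Every form $p$ in this space satisfies
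\begin{equation}\label{eq:borel}
p(gv_1,\ldots,gv_n)=\prod_ig_{ii}^{\zeta_i}\cdot p(v_1,\ldots,v_n)
\end{equation}
for all lower triangular matrices $g$.
\end{lem}

\begin{proof}
Identify a tabloid with the monomial $\prod_xv_x^{(i(x))}$, where $i(x)$ is the row containing $x$. The polytabloid of a tableau (see \cite[Section 2.3]{S}) then becomes a product over its columns. A column with entries $x_1,\ldots,x_\ell$ contributes $\det(v_{x_j}^{(i)})_{1\le i,j\le\ell}$, which $g$ multiplies by $g_{11}\cdots g_{\ell\ell}$.
\end{proof}

Write $v_x=(\alpha_x,\theta_x)\in\C\times\C^m$ and $p(v)=p(\alpha,\theta)$. Two special cases of \eqref{eq:borel} are
\begin{equation}\label{eq:inv}
p(\alpha,R\theta)=R^kp(\alpha,\theta),\qquad p\big(\alpha,(\theta_x+\alpha_xz)_x\big)=p(\alpha,\theta)\qquad(R\in\C,\ z\in\C^m).
\end{equation}

The \emph{norm} of a multilinear form is its maximum modulus on tuples of unit vectors. Carando and Rodr\'iguez \cite{CR} showed that a symmetric complex form of degree at least three attains its norm only at collinear vectors, and they gave an approximate version of this fact. We need the following form of it. Matrices carry the Frobenius norm.

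\begin{lem}\label{lem:sym}
There is an absolute constant $c>0$ with the following property. Let $q$ be a symmetric $a$-linear form of norm at most $1$ on $\C^d$, where $a\ge3$. Let $(v_x)_{x\in A}$ be unit vectors, and put $\pi_x=v_xv_x^*$. Then $|q((v_x)_{x\in A})|\le\exp(-c\Var_A(\pi))$.
\end{lem}

\begin{proof}
First let $a=3$. We claim that there is an absolute $c_0>0$ such that $|q(e,e,v)|\le1-c_0$ for all unit vectors $e,v$ with $|\langle e,v\rangle|^2\le\frac12$. Restricting to their span, we may take $d=2$. By compactness it is then enough to exclude $|q(e,e,v)|=1$.

Suppose this equality holds. After changing phases, $q(e,e,v)=1$ and $v=\alpha e+\beta e'$, where $e,e'$ are orthonormal, $\alpha\ge0$ and $\beta>0$. The functionals $q(e,e,\cdot)$ and $q(e,\cdot,v)$ have norm at most $1$ and take the value $1$ at $v$ and $e$, respectively. So they are $\langle\cdot,v\rangle$ and $\langle\cdot,e\rangle$. It follows that $q(e,e,e)=\alpha$, $q(e,e,e')=\beta$ and $q(e,e',e')=-\alpha$. The polynomial
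\[
q(e+te',e+te',e+te')=\alpha+3\beta t-3\alpha t^2+q(e',e',e')t^3
\]
has squared modulus at most $8$ on $|t|=1$. By Parseval's identity its mean square there is at least $9$. This contradiction proves the claim.

Now take unit vectors $v_1,v_2,v_3$ with $v_1,v_2$ not collinear. After changing a phase, we can write $v_1=e\cos\phi+e'\sin\phi$ and $v_2=e\cos\phi-e'\sin\phi$, with $e,e'$ orthonormal and $0<\phi\le\pi/4$. Then
\[
q(v_1,v_2,v_3)=q(e,e,v_3)\cos^2\phi-q(e',e',v_3)\sin^2\phi .
\]
The claim applies to at least one of the two terms, and $|\pi_1-\pi_2|^2=2\sin^22\phi\le8\sin^2\phi$. Therefore
\begin{equation}\label{eq:triple}
|q(v_1,v_2,v_3)|\le1-c_0\sin^2\phi\le\exp(-c_0|\pi_1-\pi_2|^2/8).
\end{equation}
The final bound is trivially true when $v_1,v_2$ are collinear.

For general $a$, choose $\lfloor a/3\rfloor$ disjoint triples in $A$ and a pair $\{x_j,y_j\}$ in each. Substituting the vectors of one triple leaves a symmetric form in the other arguments, whose norm is reduced by the factor in \eqref{eq:triple}. Repeating this gives the bound $\exp(-\frac{c_0}8\sum_j|\pi_{x_j}-\pi_{y_j}|^2)$. For a uniformly random choice, the sum has expectation $\lfloor a/3\rfloor\frac2{a-1}\Var_A(\pi)\ge\frac25\Var_A(\pi)$. So $c=c_0/20$ works.
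\end{proof}

\section{$\zeta=(n-2,2)$ and $\zeta=(n-2,1^2)$}\label{sec:two}

We realize $S^{(n-2,2)}$ as the space of real symmetric $n\times n$ matrices $f$ with zero diagonal and zero row sums. Similarly, $S^{(n-2,1^2)}$ is the space of antisymmetric matrices with zero row sums. In both cases $S_n$ permutes rows and columns simultaneously. Let $f_y$ be the column $x\mapsto f_{xy}$, let $m_A$ be the mean of the off-diagonal entries in $A\times A$, and put
\[
\kappa_A=\sum_{y\notin A}\Var_A(f_y).
\]
The operator $P_A$ replaces the off-diagonal entries in $A\times A$ by $m_A$. It also averages over $A$ each row and each column indexed outside $A$. Hence
\begin{equation}\label{eq:energy}
\langle f,Lf\rangle=\sum_Aw_A|f-P_Af|^2=\sum_Aw_A\Big(2\kappa_A+\sum_{x,y\in A,\ x\ne y}(f_{xy}-m_A)^2\Big).
\end{equation}

For $y\in A$, let $\rho_A(y)$ be the mean of $f_y$ on $A\setminus\{y\}$. Define
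\[
\omega_A=\frac{w_A}a,\qquad c_y=\sum_{A\ni y}(a-1)\omega_A,\qquad h_y=\frac1{c_y}\sum_{A\ni y}(a-1)\omega_A\,\rho_A(y).
\]
Thus $h_y$ is the value at $y$ that would make $f_y$ harmonic there. The cost of inserting these values is
\[
\Delta=\sum_y\sum_{A\ni y}(a-1)\omega_A\big(h_y-\rho_A(y)\big)^2 .
\]

\begin{lem}\label{lem:cost}
Suppose that $w$ is locally uniform, with hyperedges of size at least $r\ge2$, and that $f$ is symmetric. Then $\Delta\le\frac1{r-1}\sum_Aw_A\kappa_A$.
\end{lem}

\begin{proof}
Writing each weighted variance as a sum over pairs, we get
\begin{equation}\label{eq:pairs}
\Delta=\sum_y\frac1{2c_y}\sum_{A,B\ni y}\omega_A\omega_B(a-1)(b-1)\big(\rho_A(y)-\rho_B(y)\big)^2 .
\end{equation}
We claim that distinct hyperedges $A,B$ containing $y$ satisfy
\begin{equation}\label{eq:cross}
(a-1)(b-1)\big(\rho_A(y)-\rho_B(y)\big)^2\le\sum_{x\in A\setminus B}\ \sum_{z\in B\setminus A}(f_{xy}-f_{zy})^2 .
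\end{equation}
Let $D$ be the mean of $f_y$ on $A\setminus B$ minus its mean on $B\setminus A$. If $A\cap B=\{y\}$, then $\rho_A(y)-\rho_B(y)=D$. Otherwise $a=b$, the entries in $A\cap B$ cancel, and $(a-1)(\rho_A(y)-\rho_B(y))=|A\setminus B|\,D$. In both cases the left hand side of \eqref{eq:cross} equals $|A\setminus B|\,|B\setminus A|\,D^2$. So \eqref{eq:cross} follows from Cauchy--Schwarz.

For distinct points $x,y,z$, let $u(x,y;z)$ be the sum of $\omega_A$ over the hyperedges that contain $x$ and $y$ but not $z$. Then $c_y\ge(r-1)\big(u(x,y;z)+u(y,z;x)\big)$. Substituting \eqref{eq:cross} into \eqref{eq:pairs} gives
\[
(r-1)\Delta\le\sum_y\sum_{\{x,z\}\not\ni y}\frac{u(x,y;z)\,u(y,z;x)}{u(x,y;z)+u(y,z;x)}\,(f_{xy}-f_{zy})^2 .
\]
On the other hand,
\[
\sum_Aw_A\kappa_A=\sum_y\sum_{\{x,z\}\not\ni y}u(x,z;y)\,(f_{xy}-f_{zy})^2 .
\]
We compare these sums one triple of points at a time. For the triple $\{1,2,3\}$, say, put $u_i=u(j,l;i)$ and
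\[
d_1=f_{21}-f_{31},\qquad d_2=f_{32}-f_{12},\qquad d_3=f_{13}-f_{23}.
\]
Since $f$ is symmetric, $d_1+d_2+d_3=0$. The required comparison is then Lemma~\ref{lem:triangle}.
\end{proof}

\begin{thm}\label{thm:two}
Let $n\ge4$.
\begin{enumerate}
\item[\rm(a)] For every $w$ we have $\gamma_{(n-2,1^2)}\ge\gamma$.
\item[\rm(b)] If $w$ is locally uniform, then $\gamma_{(n-2,2)}\ge\gamma$.
\item[\rm(c)] If $w$ is locally uniform with hyperedges of size at least $3$, then both inequalities are strict.
\end{enumerate}
\end{thm}

\begin{proof}
(a) For antisymmetric $f$ we have $m_A=0$, so \eqref{eq:energy} can be written as
\begin{equation}\label{eq:anti}
\langle f,Lf\rangle=\sum_y\sum_Aw_A\Var_A(f_y)+\sum_Aw_A\Big(\kappa_A+\frac1a\sum_{y\in A}\Big(\sum_{x\in A}f_{xy}\Big)^2\Big).
\end{equation}
By \eqref{eq:poincare}, the first sum is at least $\gamma|f|^2$.

(b) Let $f$ be symmetric, and let $g_y$ be $f_y$ with its value at $y$ changed from $0$ to $h_y$. Then $\Var(g_y)=|f_y|^2+\frac{n-1}nh_y^2$. For $y\in A$,
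\[
\Var_A(g_y)=\Var_{A\setminus\{y\}}(f_y)+\frac{a-1}a\big(h_y-\rho_A(y)\big)^2,
\]
and the first term on the right is at most $\sum_{x\in A\setminus\{y\}}(f_{xy}-m_A)^2$. For $y\notin A$ we have $\Var_A(g_y)=\Var_A(f_y)$. Let $r$ be the least size of a hyperedge. By \eqref{eq:poincare}, \eqref{eq:energy} and Lemma~\ref{lem:cost},
\begin{align}
\gamma|f|^2+\gamma\,\frac{n-1}n\sum_yh_y^2&\le\sum_y\sum_Aw_A\Var_A(g_y)\notag\\
&\le\langle f,Lf\rangle-\sum_Aw_A\kappa_A+\Delta\le\langle f,Lf\rangle-\frac{r-2}{r-1}\sum_Aw_A\kappa_A .\label{eq:chain}
\end{align}
This proves (b).

(c) Suppose that $f\ne0$ is symmetric or antisymmetric and that $\langle f,Lf\rangle=\gamma|f|^2$. Then, for every point $y$ and every hyperedge $A$:
\begin{enumerate}
\item[(i)] $f_y$ is constant on $A$ if $y\notin A$;
\item[(ii)] $f_y$ has sum zero on $A$ if $y\in A$;
\item[(iii)] $Lf_y=\gamma f_y$.
\end{enumerate}
In the antisymmetric case this follows from \eqref{eq:anti}. In the symmetric case \eqref{eq:chain} forces all $\kappa_A$ and all $h_y$ to vanish. Then $\Delta=0$ by Lemma~\ref{lem:cost}, so $\rho_A(y)=0$, and equality holds in \eqref{eq:poincare} for $g_y=f_y$.

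Fix $y$ with $g=f_y\ne0$. By (i)--(iii),
\begin{equation}\label{eq:codeg}
\sum_{A\ni x,y}w_A=\gamma\qquad\text{whenever }g(x)\ne0 .
\end{equation}
Let $A,B$ be distinct hyperedges through $y$. By local uniformity, neither contains the other. For $x\in A\setminus B$ and $z\in B\setminus A$, property (i) gives $f_{xy}=f_{xz}=f_{yz}$. So $g(x)=g(z)$ in the symmetric case. In the antisymmetric case $g(x)=-g(z)$, and both values vanish, because (ii) shows that $g$ has the same sum on $A\setminus B$ and on $B\setminus A$. Thus $g$ is constant on the symmetric difference $A\triangle B$ in both cases.

By \eqref{eq:codeg} and (ii), some hyperedge $A\ni y$ contains points $x,x'$ with $g(x)>0>g(x')$. Suppose there are hyperedges $B\not\ni x$ and $B'\not\ni x'$ through $y$. Since $g$ is constant on $A\triangle B$ and on $A\triangle B'$, we must have $x'\in B$ and $x\in B'$. Then $x,x'\in B\triangle B'$, which is impossible. So one of $x,x'$ lies in every hyperedge through $y$, and \eqref{eq:codeg} gives $\sum_{A\ni y}w_A=\gamma$. However, applying \eqref{eq:poincare} to the indicator of $y$ gives
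\[
\gamma\Big(1-\frac1n\Big)\le\sum_{A\ni y}w_A\Big(1-\frac1a\Big)<\Big(1-\frac1n\Big)\sum_{A\ni y}w_A ,
\]
a contradiction.
\end{proof}

The next example shows how little room there is in Theorem~\ref{thm:two}(b). It also shows that the result of \cite{LXZ} on cycles does not extend to arbitrary families of supports.

\begin{pr}\label{pr:cycles}
Let $r$ and $n$ be even with $4\le r<n$. Let $\mathcal F$ consist of the $r$-subsets of $[n]$ that are unions of pairs $\{2i-1,2i\}$, each with weight $1/|\mathcal F|$. Then
\[
\gamma_{(n-2,2)}\le\frac r{r-1}\cdot\frac{n-1}n\,\gamma .
\]
Moreover, the Cayley graph on $S_n$ generated by all $r$-cycles with support in $\mathcal F$ is connected and does not have the Aldous property.
\end{pr}

\begin{proof}
On functions with sum zero that are constant on the pairs, $L$ acts as $\frac{r-2}{n-2}$. On functions with sum zero on each pair, it acts as $\frac rn$. So $\gamma=\frac{r-2}{n-2}$.

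Let $f$ be the adjacency matrix of the pairs, with $\frac1{n-1}$ subtracted from every off-diagonal entry. Then $f\in S^{(n-2,2)}$ and $|f|^2=\frac{n(n-2)}{n-1}$. For $A\in\mathcal F$, the matrix $f-P_Af$ is supported on $A\times A$, where it is given by the same construction with $r$ in place of $n$. Hence $|f-P_Af|^2=\frac{r(r-2)}{r-1}$, and the Rayleigh quotient of $f$ is the stated bound.

Let $C_A$ be the average of the $r$-cycles in $\Sym(A)$. It acts as $-\frac1{r-1}$ on the $\Sym(A)$-module $S^{(r-1,1)}$ and as $0$ on $S^{(r-2,2)}$. So the smallest eigenvalue of $\sum_Aw_A(1-C_A)$ on $S^{(n-1,1)}$ is $\frac r{r-1}\gamma$. Since $(1-C_A)f=(1-P_A)f$, this operator has a smaller eigenvalue on $S^{(n-2,2)}$. Finally, the Cayley graph is connected because $\mathcal F$ is connected and cycles of even length $r$ generate $\Sym(A)$.
\end{proof}

\section{$\zeta$ with $\zeta_1\le n-3$}\label{sec:three}

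Local uniformity plays no role in this section. For a hyperedge $A$ and a function $\xi$ with $\Var(\xi)=1$, put
\[
\tau_A=\frac1a-\frac1n>0,\qquad s_A=1-\Var_A(\xi)\in[0,1],\qquad
\Phi_A=\begin{cases}1-\frac{11}{10}(1-s_A),&\text{if }s_A\ge\frac12;\\[2pt] \frac45s_A+\frac1{50}\tau_A,&\text{if }s_A<\frac12.\end{cases}
\]
Note that $a^2\tau_A=a(n-a)/n$. The Poincar\'e inequality says that $\gamma\le\sum_Aw_A(1-s_A)$. We need a variant that gains a little on the hyperedges with $s_A$ close to $0$.

\begin{lem}\label{lem:fold}
If $\Var(\xi)=1$, then $\gamma\le\sum_Aw_A(1-\Phi_A)$.
\end{lem}

\begin{proof}
We may assume $\bar\xi=0$. Let $\eta_x=|\xi_x|$. Then $\Var(\eta)\le1$ and $\Var_A(\eta)\le\Var_A(\xi)$. Put $\delta=\frac1{11}$ and $Z=1-\delta+\delta\Var(\eta)\in[1-\delta,1]$. Applying \eqref{eq:poincare} to $(\sqrt{1-\delta}\,\xi,\sqrt\delta\,\eta)$ gives $\gamma\le\sum_Aw_A\ell_A$, where
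\[
\ell_A=\frac{(1-\delta)\Var_A(\xi)+\delta\Var_A(\eta)}Z\le\frac{11}{10}(1-s_A).
\]
This is the required bound when $s_A\ge\frac12$.

Now let $s_A<\frac12$ and $s_A'=\Var(P_A\eta)$. By \eqref{eq:split} and $Z\le1$, we have $\ell_A\le1-(1-\delta)s_A-\delta s_A'$. We also have
\[
\sqrt{s'_A}\ge a\sqrt{\tau_A}\,(\bar\eta_A-\bar\eta_{[n]\setminus A}),\qquad a\bar\eta_A\ge\sqrt{1-s_A},\qquad\sqrt{n-a}\,\bar\eta_{[n]\setminus A}\le\sqrt{s_A}.
\]
The first holds because averaging $P_A\eta$ over $[n]\setminus A$ does not increase its variance. The second follows from $\sum_{x\in A}\eta_x\ge(\sum_{x\in A}\eta_x^2)^{1/2}$, and the third from \eqref{eq:split} and Cauchy--Schwarz. Together they give $\sqrt{\tau_A(1-s_A)}\le\sqrt{s_A'}+\sqrt{s_A}$, and hence $s_A'\ge\tau_A/4-s_A$. Thus $\ell_A\le1-\frac9{11}s_A-\frac1{44}\tau_A\le1-\Phi_A$.
\end{proof}

\begin{lem}\label{lem:criterion}
Let $p\in S^\zeta$ be a form as in Lemma~\ref{lem:model} with $Lp=\gamma_\zeta p$. Let $v=(v_x)$ satisfy $p(v)=1$, and put $\varepsilon_A=|(P_Ap)(v)|$. Suppose there is $\xi$ with $\Var(\xi)=1$ such that $\varepsilon_A\le\Phi_A$ for every hyperedge $A$, with strict inequality when $s_A<1$. Then $\gamma_\zeta>\gamma$.
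\end{lem}

\begin{proof}
Evaluating $Lp=\gamma_\zeta p$ at $v$ gives $\gamma_\zeta\ge\sum_Aw_A(1-\varepsilon_A)$. Since $w$ is connected, some hyperedge has $s_A<1$. Now apply Lemma~\ref{lem:fold}.
\end{proof}

When the arguments outside $A$ are fixed, $P_Ap$ is a symmetric $a$-linear form that agrees with $p$ on the diagonal. The next lemma bounds such a form in terms of its diagonal values.

\begin{lem}\label{lem:expand}
Let $q$ be a symmetric $a$-linear form on $\C\times\C^m$, where $m\le k$. Let $\sigma,u\ge0$ and $\tau>0$. Suppose that $Q(t)=q((1,t),\ldots,(1,t))$ satisfies
\[
|Q(t)|\le(\sigma+a\sqrt\tau\,|t|)^k\qquad\text{for all }t\in\C^m .
\]
Let $v_x=(\alpha_x,\theta_x)$, $x\in A$, satisfy $0\le\alpha_x\le1$, $\sum\alpha_x\theta_x=0$ and $\sum|\theta_x|^2\le u^2$. Then, with $h=k^3u\sqrt\tau$,
\[
|q((v_x)_{x\in A})|\le\sigma^k+2^{k+1}\sum_{j=1}^kh^j(\sigma+h)^{k-j}.
\]
If all $\alpha_x=1$, then the term $j=1$ may be omitted.
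\end{lem}

\begin{proof}
By continuity we may assume $u>0$. Let $E(z)=\prod_{x\in A}(\alpha_x+\theta_x\cdot z)$, where $\theta\cdot z=\sum_i\theta^{(i)}z_i$. Let $Q_\beta$ and $E_\beta$ be the coefficients of $Q$ and $E$, indexed by multi-indices $\beta$. Expanding in the standard basis and using the symmetry of $q$, we obtain
\[
q((v_x)_{x\in A})=\sum_{|\beta|\le a}\frac{\beta!\,(a-|\beta|)!}{a!}\,Q_\beta E_\beta .
\]
The growth bound shows that $Q_\beta=0$ for $|\beta|>k$. The term $\beta=0$ has modulus at most $\sigma^k$. If all $\alpha_x=1$, then $E_\beta=0$ for $|\beta|=1$.

Fix $1\le j\le\min(a,k)$. There are at most $k^j$ multi-indices with $|\beta|=j$, and for each of them the factorial ratio is at most $\binom aj^{-1}\le(k/a)^j$. Since
\[
|\alpha_x+\theta_x\cdot z|^2\le\exp\big(2\operatorname{Re}(\alpha_x\theta_x\cdot z)+|\theta_x|^2|z|^2\big),
\]
we have $|E(z)|\le\exp(u^2|z|^2/2)$. Apply Cauchy's estimate to $E$ on the polydisc of radius $1/(u\sqrt k)$, and to $Q$ on the polydisc of radius $(\sigma+h)/(a\sqrt{\tau k})$. This gives
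\[
|E_\beta|\le2(u\sqrt k)^j,\qquad|Q_\beta|\le2^k(\sigma+h)^{k-j}(a\sqrt{\tau k})^j .
\]
The product of these four bounds is $2^{k+1}h^j(\sigma+h)^{k-j}$.
\end{proof}

We first treat large levels, by maximizing $p$ over unit vectors.

\begin{thm}\label{thm:high}
There is an absolute constant $k_0$ such that, if all hyperedges have size at least $3$ and $\zeta$ has level $k\ge k_0$, then $\gamma_\zeta>\gamma$.
\end{thm}

\begin{proof}
Let $p$ have norm $1$ and satisfy $Lp=\gamma_\zeta p$. Choose unit vectors $v_x=(\alpha_x,\theta_x)$ at which the norm is attained. After changing phases, $\alpha_x\ge0$ for all $x$ and $p(v)=1$. Put $\pi_x=v_xv_x^*$.

We determine $\sum_x\pi_x$ by a first order argument of Kempf--Ness type \cite{KN}. For a lower triangular matrix $X$ and real $t$, equation \eqref{eq:borel} gives
\[
\prod_i|1+tX_{ii}|^{\zeta_i}\le\prod_x|v_x+tXv_x|,
\]
with equality at $t=0$. Differentiating there yields $\operatorname{Re}\operatorname{tr}\big(X(\sum_x\pi_x-\operatorname{diag}\zeta)\big)=0$. The matrix multiplying $X$ is Hermitian, so
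\begin{equation}\label{eq:moment}
\sum_x\pi_x=\operatorname{diag}(\zeta_1,\ldots,\zeta_{m+1}).
\end{equation}
In particular $\sum_x|\theta_x|^2=k$, and $V:=\Var(\pi)=n-\frac1n\sum_i\zeta_i^2$ satisfies $k\le V\le2k$. We shall apply Lemma~\ref{lem:criterion} with $\xi=\pi/\sqrt V$.

Fix a hyperedge $A$ and write $s=s_A$ and $\tau=\tau_A$. By Lemma~\ref{lem:sym},
\[
\varepsilon_A\le e^{-ck(1-s)} .
\]
Put $\delta=e^{-ck/2}$, and take $k_0$ so large that $\delta<0.45$. If $s\ge\frac12$, then convexity gives $\varepsilon_A\le1-2(1-\delta)(1-s)\le\Phi_A$, and the last inequality is strict when $s<1$. If $s<\frac12$, then $\varepsilon_A\le\delta$, so we are done unless $\Phi_A\le\delta$.

We may therefore assume that $s\le2\delta$ and $\tau\le50\delta$. Since $\tau\ge\frac1{a(a+1)}$, for large $k_0$ we then have $a\ge4k$ and $2ks\le\frac1{16}$. By \eqref{eq:split},
\begin{equation}\label{eq:small}
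a|\bar\pi_A-\bar\pi|^2+\sum_{x\notin A}|\pi_x-\bar\pi|^2=sV\le2ks .
\end{equation}
By \eqref{eq:moment}, $\bar\pi$ is diagonal with first entry $1-k/n\ge\frac34$. For $x\notin A$, the first entry of $\pi_x$ thus satisfies $\alpha_x^2\ge\frac12$. Looking at the rest of the first row and column, we get
\[
|\theta_x|^2\le2|\alpha_x\theta_x|^2\le|\pi_x-\bar\pi|^2 .
\]
Let $z=\sum_{x\in A}\alpha_x\theta_x/\sum_{x\in A}\alpha_x^2$. The denominator is at least $a-k\ge\frac34a$. In the same way, then,
\[
|z|^2\le2\Big|\frac1a\sum_{x\in A}\alpha_x\theta_x\Big|^2\le|\bar\pi_A-\bar\pi|^2 .
\]
So \eqref{eq:small} implies
\begin{equation}\label{eq:outside}
a|z|^2+\sum_{x\notin A}|\theta_x|^2\le2ks .
\end{equation}

Next, let $\alpha'\in[0,1]^n$, let $\theta'$ be arbitrary, and put $S=\sum_x|\theta_x'|^2$. Since $p$ has norm $1$, \eqref{eq:inv} gives $|p(\alpha',\theta')|\le R^{-k}e^{R^2S/2}$ for all $R>0$. Optimizing $R$ and using $k\ge3$, we find
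\begin{equation}\label{eq:growth}
|p(\alpha',\theta')|\le(eS/k)^{k/2}\le S^{k/2}.
\end{equation}

By \eqref{eq:inv}, replacing every $\theta_x$ by $\tilde\theta_x=\theta_x-\alpha_xz$ does not change $(P_Ap)(v)$. We have $\sum_{x\in A}\alpha_x\tilde\theta_x=0$ and $\sum_{x\in A}|\tilde\theta_x|^2\le k$. Let $q$ be $P_Ap$ with the arguments outside $A$ fixed at $(\alpha_x,\tilde\theta_x)$. Translating by $z-\frac ant$ shows that $Q(t)$ is the value of $p$ at
\[
\Big(1,\ z+\Big(1-\frac an\Big)t\Big)\quad(x\in A),\qquad\Big(\alpha_x,\ \theta_x-\frac an\alpha_xt\Big)\quad(x\notin A).
\]
Note that $a(1-\frac an)^2+(n-a)(\frac an)^2=a^2\tau$. So \eqref{eq:outside}, \eqref{eq:growth} and the triangle inequality give $|Q(t)|\le(\sqrt{2ks}+a\sqrt\tau|t|)^k$. Lemma~\ref{lem:expand} with $u=\sqrt k$ now yields
\[
\varepsilon_A\le(k+1)2^{k+1}\big(\sqrt{2ks}+k^{7/2}\sqrt\tau\big)^k\le\big(32k^7(s+\tau)\big)^{k/2}.
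\]
Recall that $s+\tau\le52e^{-ck/2}$. For large $k_0$ the base is less than $1$, and
\[
\varepsilon_A\le\big(32k^7(s+\tau)\big)^2<\frac{s+\tau}{50}\le\Phi_A .
\]
Lemma~\ref{lem:criterion} completes the proof.
\end{proof}

For bounded levels we maximize $p$ over a different set.

\begin{thm}\label{thm:low}
There is an absolute constant $r_0\ge3$ such that, if all hyperedges have size at least $r_0$ and $\zeta$ has level $3\le k<k_0$, then $\gamma_\zeta>\gamma$.
\end{thm}

\begin{proof}
Let $p\ne0$ satisfy $Lp=\gamma_\zeta p$. Set all $\alpha_x=1$ and write $p(\theta)$ for the resulting polynomial, which is nonzero by multilinearity. By \eqref{eq:inv} it is translation invariant and homogeneous of degree $k$. We can therefore scale $p$ and choose $\theta$ so that
\[
\Var(\theta)=1,\qquad p(\theta)=1,\qquad|p(\theta')|\le\Var(\theta')^{k/2}\ \text{ for all }\theta'.
\]
We apply Lemma~\ref{lem:criterion} with $\xi=\theta$.

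Fix a hyperedge $A$, write $s=s_A$ and $\tau=\tau_A$, and translate $\theta$ so that $\bar\theta_A=0$. Then $\sum_{x\in A}|\theta_x|^2=1-s$. Let $q$ be $P_Ap$ with the arguments outside $A$ fixed at $(1,\theta_x)$. Then $Q(t)=p(P_A\theta+t\mathbf 1_A)$. Since $\Var^{1/2}$ is a seminorm, $|Q(t)|\le(\sqrt s+a\sqrt\tau|t|)^k$.

We use Lemma~\ref{lem:expand} with $u=\sqrt{1-s}$ and without the term $j=1$. As $3\le k<k_0$, it gives
\[
\varepsilon_A\le s^{3/2}+C\tau(1-s)(\sqrt s+\sqrt\tau),
\]
where $C$ depends only on $k_0$. Note that $\tau\le1/r_0$.

If $s\ge\frac12$, then $s^{3/2}\le1-\frac54(1-s)$ by convexity. So $\varepsilon_A\le1-(\frac54-2C\tau)(1-s)$. For large $r_0$ this is at most $\Phi_A$, and it is strictly smaller when $s<1$.

If $s<\frac12$, then $s^{3/2}\le\frac34s$ and $C\tau\sqrt s\le\frac1{20}s+5C^2\tau^2$. So
\[
\varepsilon_A\le\frac45s+(5C^2\tau+C\sqrt\tau)\tau<\Phi_A
\]
for large $r_0$. Lemma~\ref{lem:criterion} now gives the result.
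\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the reduction at the start of Section 2, we may assume that $w$ is connected and that $[n]$ is not a hyperedge. Let $\zeta\ne(n),(n-1,1)$. Then $\gamma_\zeta>\gamma$ by Theorem~\ref{thm:two}(c) if $\zeta$ has level $2$, and by Theorems~\ref{thm:high} and \ref{thm:low} otherwise.
\end{proof}

\begin{re}
For an arbitrary hypergraph with hyperedges of size at least $r\ge r_0$, only the partition $(n-2,2)$ is left open, and there we have $\gamma_{(n-2,2)}\ge\frac{r-2}{r-1}\gamma$.

To see this, take an eigenvector $f\in S^{(n-2,2)}$ for $\gamma_{(n-2,2)}$. Scale it so that, as a matrix, it has operator norm $1$ and a unit eigenvector $\theta$ with eigenvalue $1$. Then $\theta$ has sum zero, because the rows of $f$ do. Let $\Pi$ be the matrix that averages over $A$. We have $P_Af=\Pi f\Pi-m_A(I-\Pi)$ and $|m_A|\le\frac1{a-1}$. Hence $\theta^{T}(f-P_Af)\theta\ge\frac{a-2}{a-1}\Var_A(\theta)$, and \eqref{eq:poincare} gives the bound.
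\end{re}

For $r$-uniform hypergraphs with $3\le r<r_0$, Theorems~\ref{thm:two} and \ref{thm:high} leave only the levels $3\le k<k_0$. These cause no difficulty when $r\ge n-2$, because $P_A$ vanishes on $S^\zeta$ if $\zeta_1<|A|$. We close with the conjecture that they cause no exception in general.

\begin{cx}
Let $w$ be a connected weighted $r$-uniform hypergraph on $[n]$ with $3\le r<n$. Then the second largest eigenvalue of $\Gamma_w$ is attained uniquely by the standard representation of $S_n$.
\end{cx}

\begin{thebibliography}{99}
\bibitem{A} G. Alon. Spectral comparison on Specht modules and mixing of the interchange process. arXiv:2610.22151, 2026.

\bibitem{AKP} G. Alon, G. Kozma and D. Puder. On the Aldous--Caputo spectral gap conjecture for hypergraphs. Math. Proc. Cambridge Philos. Soc., 179(2):259--298, 2025.

\bibitem{BC} A. Bristiel and P. Caputo. Entropy inequalities for random walks and permutations. Ann. Inst. Henri Poincar\'e Probab. Stat., 60(1):54--81, 2024.

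\bibitem{CLR} P. Caputo, T. M. Liggett and T. Richthammer. Proof of Aldous' spectral gap conjecture. J. Amer. Math. Soc., 23(3):831--851, 2010.

\bibitem{CQS} P. Caputo, M. Quattropani and F. Sau. Aldous' spectral gap phenomena in stochastic exchange models. arXiv:2609.10450, 2026.

\bibitem{CR} D. Carando and J. T. Rodr\'iguez. Symmetric multilinear forms on Hilbert spaces: where do they attain their norm? arXiv:1810.09373, 2018.

\bibitem{C} F. Cesi. A few remarks on the octopus inequality and Aldous' spectral gap conjecture. Comm. Algebra, 44(1):279--302, 2016.

\bibitem{F} R. M. Foster. The average impedance of an electrical network. In Reissner Anniversary Volume, Contributions to Applied Mechanics, 333--340. Edwards, Ann Arbor, 1949.

\bibitem{KN} G. Kempf and L. Ness. The length of vectors in representation spaces. In Algebraic Geometry, Lecture Notes in Math. 732, 233--243. Springer, 1979.

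\bibitem{LP} N. Levhari and D. Puder. Aldous-type spectral gaps in generalized symmetric groups. arXiv:2605.22101, 2026.

\bibitem{LXZ1} Y. Li, B. Xia and S. Zhou. Aldous' spectral gap property for normal Cayley graphs on symmetric groups. European J. Combin., 110:103657, 2023.

\bibitem{LXZ} Y. Li, B. Xia and S. Zhou. The second largest eigenvalue of some nonnormal Cayley graphs on symmetric groups. arXiv preprint, 2024.

\bibitem{LZ} C. Lv and S. Zhou. The Aldous property for normal Cayley graphs on symmetric groups. arXiv:2607.29018, 2026.

\bibitem{PP} O. Parzanchevski and D. Puder. Aldous's spectral gap conjecture for normal sets. Trans. Amer. Math. Soc., 373(10):7067--7086, 2020.

\bibitem{S} B. Sagan. The Symmetric Group: Representations, Combinatorial Algorithms, and Symmetric Functions. Second edition, Springer, 2001.

\bibitem{SZ} J. Siemons and A. Zalesski. On the second largest eigenvalue of some Cayley graphs of the symmetric group. J. Algebraic Combin., 55(3):989--1005, 2022.
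\end{thebibliography}
\end{document}
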